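\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\bal}{\mathrm{bal}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}

\title{True Quantum Cobordism Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the classes of the moduli spaces of stable maps in the rational complex bordism of derived orbifolds. The result holds for every smooth projective target, in all genera, with descendants and permutations of the marked points. The classes are encoded by one potential for each finite group, and we obtain this potential from cohomological Gromov--Witten potentials by quantized affine symplectic transformations. The trivial group gives the theory of Coates and Givental, and cyclic groups give the multiplicative theory of Huq-Kuruvilla. A main step is a nodal twisting theorem for all finite groups. It contains a first-order term without which the known $K$-theoretic statement fails.
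\end{abstract}

\section{Introduction}

The class of a closed stably complex manifold $M$ in $MU_*\otimes\Q$ is recorded by the Hirzebruch--Riemann--Roch integral
\[\int_M e^{\sum_{k>0}s_k\ch_k(T_M)}.\]
Coates and Givental \cite{Coates,CG} applied this integral to the moduli spaces $X_{g,n,d}$ of stable maps, and expressed the resulting \emph{fake} cobordism-valued invariants through cohomological ones. These spaces are virtual orbifolds, and the integral ignores their isotropy strata.

Huq-Kuruvilla \cite{HK} replaced the integral by a holomorphic Euler characteristic. By Kawasaki's formula, the resulting \emph{multiplicative} invariants see the fixed loci of single automorphisms. The main theorem of \cite{HK} relates them to $K$-theoretic invariants by a multiplication operator, a dilaton shift and a change of polarization. That paper leaves open what the \emph{true} theory should be.

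A virtual orbifold has a bordism class of its own, in the bordism group of derived orbifolds \cite{Joyce,Pardon}. Joyce proposed these classes as Gromov--Witten invariants, and the invariants of Bai--Xu \cite{BX} and Abouzaid--Bai \cite{AB} are defined by homomorphisms out of this group. We take these classes as the true invariants. Rationally, they are detected by the characteristic numbers of the fixed loci of \emph{all} finite groups $\Gamma$, which we collect in potentials $\D_X^\Gamma$. The multiplicative theory uses only cyclic $\Gamma$.

Our main result, Theorem \ref{main}, is a formula of the same shape as that of \cite{HK}, for every $\D^\Gamma_X$. It starts from one copy of the cohomological potential of $X$ for each conjugacy class of subgroups $K\subset\Gamma$ and each irreducible representation of $N_\Gamma(K)/K$. Consequently, \emph{the true rational cobordism-valued Gromov--Witten invariants of $X$ are explicitly determined by its ordinary descendant invariants and its Chern classes.} The theorem also allows $\Gamma$ to act on $X$. It needs no Laurent polynomiality of the characteristic class, and it covers the value $y=1$ of the $\chi_{-y}$-genus, where the formalism of \cite{HK} degenerates.

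The proof uses two known twisting theorems and a new nodal one, Theorem \ref{III}. Nodes whose branches are exchanged by a symmetry contribute a first-order operator to it, as in the Laplacian of Getzler and Kapranov \cite{GK}. This term is missing from \cite[Theorem 3.3]{HK}. Section 6 gives a counterexample to that statement, and its corrected form.

The closest other work is the higher-genus quantum Hirzebruch--Riemann--Roch theorem of Tonita \cite{ToHigher} and Givental \cite{GIX}, which treats cyclic groups and the Todd genus. We take from it the idea of treating equivariant curves as orbifold stable maps, unbalanced nodes as edges, and unmarked ramification points as a dilaton shift. Like those of \cite{CG,HK}, our results are rational and use the algebraic obstruction theory. We make no claim about torsion, and no comparison with symplectic Kuranishi charts.

\section{\texorpdfstring{$\Gamma$}{Gamma}-equivariant invariants}

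Let a finite group $\Gamma$ act on a smooth complex projective variety $X$. The trivial action is the main case. Fix an ample line bundle $\cO(1)$ with invariant class. Homology and cohomology are rational, with scalars extended to $\C$ when needed, and odd classes obey the sign rule.

A \emph{$\Gamma$-map} is a stable map $f:(C,P)\to X$ with an action of $\Gamma$ on $(C,P)$ making $f$ equivariant. The curve may be disconnected, the marked set $P$ is unordered, and the action need not be faithful. Write $g$ for the arithmetic genus, $d=f_*[C]$, and $\omega_{\log}=\omega_C(P)$. The \emph{height} of the map is the degree of $\omega_{\log}\otimes f^*\cO(3)$. Stability means that this degree is positive on every irreducible component.

Let $\M^\Gamma$ be the stack of $\Gamma$-maps, with universal curve $\pi$. Its part of any given height is proper. Remembering only the degrees of $f^*\cO(1)$ on components maps it to the smooth Artin stack $\mathfrak M^\Gamma$ of weighted stable $\Gamma$-curves; see \cite{Costello} for weighted curves. The relative obstruction theory dual to $(R\pi_*f^*T_X)^\Gamma$ defines $[\M^\Gamma]^{\vir}$. This is the usual virtual class of a fixed locus, since the tangent complex of $\mathfrak M^\Gamma$ is the invariant part of that of the stack of curves. Let $T$ be the full virtual tangent bundle of the stack of stable maps, pulled back to $\M^\Gamma$ with its $\Gamma$-action.

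For a subgroup $S\subset\Gamma$ and a virtual bundle $E$ with fibrewise $S$-action, put
\[c_S(E)=\exp\sum_{\rho,\,k\ge0}s_{\rho,k}\ch_k\big((\rho^*\otimes E)^S\big),\qquad c=c_\Gamma .\]
Here $\rho$ runs over the irreducible representations of $\Gamma$, and the $s_{\rho,k}$ are formal variables. Thus $c_S(E)=c(\Ind_S^\Gamma E)$. For a line bundle $\ell$ define the Euler class
\[e_S(\ell)=\begin{cases}c_1(\ell)/c_S(\ell)&\text{if $S$ acts trivially on $\ell$,}\\ 1/c_S(\ell)&\text{otherwise,}\end{cases}\]
where $c_1$ is the ordinary first Chern class.

A smooth point $p\in C$ has a \emph{sector} $(S,\chi)$, consisting of its stabilizer and the character of its cotangent line $L_p$. We always write $m$ for the order of $\chi$. Let $q$ denote a formal line bundle with character $\chi$ and first Chern class $z/m$. Inputs are elements of
\[\mathcal H_+=\Big(\bigoplus_{(S,\chi)}H^*(X^S)[[z]]\Big)^\Gamma .\]
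For a marked orbit $o\ni p$, let $t(o)$ be $\ev_p^*t_{S,\chi}$ evaluated at $z=m\,c_1(L_p)$. The total descendant potential is
\begin{equation}\label{def}
\D_X^\Gamma(t)=\int_{[\M^\Gamma]^{\vir}}\hbar^{g-1}Q^d\,c(T)\prod_{o\in P/\Gamma}t(o).
\end{equation}
The empty curve contributes $1$, and $\log\D_X^\Gamma$ is the same integral over the maps with $C/\Gamma$ connected. Each coefficient is a polynomial in the $e^{\pm s_{\rho,0}}$ and the $s_{\rho,k}$ with $k>0$. It can therefore be specialized to any invertible multiplicative class $c$.

Give $\hbar$, $Q^d$ and $t_{S,\chi}$ the heights $2$, $3\int_dc_1(\cO(1))$ and $[\Gamma:S]$. Each map then contributes to monomials of its own height. We write $[\,\cdot\,]_{>0}$ for the part of a series of positive height.

\subsection{Nodes}

Let $p$ be a node with stabilizer $\Gamma_p$ and cotangent lines $L_\pm$. Put $N=(L_+\otimes L_-)^{-1}$ and $x=c_1(N)$, and let $\epsilon$ be the sign character of the action of $\Gamma_p$ on the two branches. The node is \emph{balanced} if $\Gamma_p$ acts trivially on $N$, and \emph{reversed} if $\epsilon\ne1$. A \emph{ramification point} is a smooth point with $\chi\ne1$.

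A curve is \emph{balanced} if all its nodes are. It is \emph{admissible} if, in addition, no node is reversed and every ramification point is marked.

Near a node, the versal deformation is $ab=\tau$, with $\Gamma_p$ acting linearly and $\tau\in N$. The parameters $\tau$ of the different nodes are independent coordinates; see \cite{BR}. Hence unbalanced nodes persist in equivariant deformations, while the balanced orbits of nodes give the branches of a normal crossing divisor in $\mathfrak M^\Gamma$.

Unmarked ramification points also persist. Smoothing a reversed node creates such points, namely $a=b$ in suitable coordinates, and smoothing an unreversed node does not. So the balanced curves and the admissible curves form open and closed substacks of $\mathfrak M^\Gamma$, and smooth curves are dense in both.

\subsection{Symplectic loop spaces and quantization}

Let $Y$ be the quotient stack of a smooth projective variety by a finite group. Its cohomological potential is
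\[\D^H_Y(t)=\exp\sum_{g,n,\beta}\frac{\hbar^{g-1}Q^\beta}{n!}\int_{[\mathcal K_{g,n}(Y,\beta)]^{\vir}}\prod_i\ev_i^*t(\bar\psi_i).\]
Here $\mathcal K_{g,n}(Y,\beta)$ is the stack of twisted stable maps, without sections of the marked gerbes, $t\in H^*(IY)[[z]]$, and the $\bar\psi_i$ come from the coarse curve.

We use the conventions of \cite{Tseng}. Laurent series with values in $H^*(IY)$ carry the symplectic form $\operatorname{Res}_{z=0}(f(-z),f'(z))\,dz$, built from the orbifold Poincar\'e pairing. In Darboux coordinates, the monomials $q_aq_b$, $q_ap_b$, $p_ap_b$ are quantized to $q_aq_b/\hbar$, $q_a\partial_b$, $\hbar\partial_a\partial_b$, and $\widehat\Delta=\exp\widehat{\log\Delta}$. The quantum state is defined by $\langle\D^H_Y\rangle(t-z\mathbf 1)=\D^H_Y(t)$.

For $K\subset\Gamma$ put
\[W_K=N_\Gamma(K)/K,\qquad Y_K=[X^K/W_K].\]
Sectors with $\ker\chi=K$ correspond to elements $w\in W_K$, where $w$ generates $S/K$ and $\chi(w)=e^{-2\pi i/m}$. Therefore
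\[\mathcal H_+=\bigoplus_{(K)}H^*(IY_K)[[z]],\]
with the sum over conjugacy classes of subgroups.

\section{Twisting theorems}

The first two theorems are known, and concern $Y$ as above. The sign $\doteq$ means equality up to a factor depending only on the twisting parameters. The bracket $[\,\cdot\,]_k$ takes the part of complex degree $k$, with $\deg z=1$.

\begin{thm}[Type I; Tseng {\cite[Theorem 1]{Tseng}}, and \cite{ToTw} for several bundles]\label{I}
Let $E_\rho\in K^0(Y)$. On a component of $IY$ of order $m$, let $E_\rho^{(l)}$ be the eigenbundle with eigenvalue $e^{2\pi il/m}$. Put
\[\mathbf c=\exp\sum_{\rho,k}s_{\rho,k}\ch_kE_\rho^{(0)},\qquad
\Delta=\sqrt{\mathbf c}\,\exp\sum_{\rho,k}s_{\rho,k}\Big[\sum_{l=0}^{m-1}\frac{\ch(E_\rho^{(l)})\,e^{lz/m}}{e^z-1}\Big]_k .\]
The potential twisted by $\exp\sum s_{\rho,k}\ch_k(R\pi_*f^*E_\rho)$ satisfies
\[\D_Y^{\rm tw}(t)\doteq\big(\widehat\Delta\langle\D_Y^H\rangle\big)\big(\sqrt{\mathbf c}\,(t-z\mathbf 1)\big).\]
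\end{thm}

\begin{thm}[Type II; Kabanov--Kimura \cite{KK}, Tonita \cite{ToTw}]\label{II}
Let $\kappa_k=\pi_*\big(c_1(\omega_{\log})^{k+1}\big)$ and $a(z)=\sum_{k\ge0}a_kz^k$. Twisting further by $\exp\sum a_k\kappa_k$ replaces $t-z\mathbf 1$ by $t-ze^{-a(z)}\mathbf 1$ in Theorem \ref{I}.
\end{thm}

We return to $\M^\Gamma$. Let $j$ be the forgetful map from the stack of stable maps with a chosen node, and $j_*$ its virtual pushforward in $K$-theory. The virtual normal bundle of $j$ is $N$. The decomposition of the virtual tangent bundle in \cite{Coates} can be written
\begin{equation}\label{T}
T=T^{\log}+j_*N,\qquad T^{\log}=R\pi_*(f^*T_X-\omega_{\log}^{-1}).
\end{equation}
It comes from the sequence comparing the tangent and logarithmic tangent complexes of the stack of curves. Let $\D^{\log}$ be the integral \eqref{def} over the balanced locus $\M^{\bal}$, with $T^{\log}$ in place of $T$.

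An element $F\in K^0_\Gamma(X)\otimes R(\C^*\wr S_2)$ defines a class at the chosen node, by means of $f$ and $L_+\oplus L_-$. A twisting of \emph{type III} is a product
\[\mathbf E=\prod_\alpha c^\alpha(j_*F_\alpha),\]
where the $c^\alpha$ are copies of $c$ with independent variables. Inserting it in \eqref{def} gives a potential $\D_X^{\Gamma,\mathbf E}$.

An unreversed node with ordered branches has a \emph{type} $(S,\chi_+,\chi_-)$, where $S=\Gamma_p$. A reversed node with a chosen branch has a type $(\tilde S,S,\chi)$, where $\tilde S=\Gamma_p$, the subgroup $S=\ker\epsilon$ has index two, and $\chi$ is a character of $S$. A \emph{node weight} $\theta$ assigns to these types elements of $H^*(X^S)[[z_+,z_-]]$ and $H^*(X^{\tilde S})[[z]]$ respectively. It must be invariant under $\Gamma$ and under exchanging the branches.

Characteristic classes at a node define node weights: put $L_\pm=q_\pm$ in the first case, and $L_+\oplus L_-=\Ind_S^{\tilde S}q$ in the second. For example, $x$ becomes $-z_+/m_+-z_-/m_-$ or $-2z/m$.

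Let $\delta:X^S\to X^S\times X^S$ be the diagonal and $\iota:X^{\tilde S}\to X^S$ the inclusion. Summing over all types, and not over their conjugacy classes, define
\begin{align*}
V_\theta&=\sum_{(S,\chi_+,\chi_-)}\frac{\hbar^{[\Gamma:S]}}{|S|}\sum_{\gamma\in\Gamma}(1\otimes\gamma)\,\delta_*\frac{\theta}{c_S(T_X)}\ \in\mathcal H_+\widehat\otimes\mathcal H_+,\\
u_\theta&=\sum_{(\tilde S,S,\chi)}\hbar^{[\Gamma:\tilde S]}\,\iota_*\frac{\theta}{c_{\tilde S}(T_X\otimes\epsilon)}\ \in\mathcal H_+ .
\end{align*}
The pushforwards are placed in the sectors $(S,\chi_+)\otimes(S,\chi_-)$ and $(S,\chi)$. Set
\[\nabla[\theta]=\tfrac12\partial^2_{V_\theta}+\partial_{u_\theta},\qquad\text{where }\partial^2_{a\otimes b}=\partial_a\partial_b .\]
These operators are linear in $\theta$ and commute. They preserve height and lower the degree in $t$, so their exponentials act on our potentials by finite sums in each height.

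\begin{thm}[Type III]\label{III}
\leavevmode
\begin{enumerate}
\item[(a)] $\D_X^\Gamma=e^{\nabla[\theta_0]}\D^{\log}$, where $\theta_0$ is the regular part of $1/e_{\Gamma_p}(N)$:
\[\theta_0=\begin{cases}\big(c_{\Gamma_p}(N)-c_{\Gamma_p}(1)\big)/x&\text{at balanced nodes,}\\ c_{\Gamma_p}(N)&\text{at unbalanced nodes.}\end{cases}\]
\item[(b)] For $\mathbf E$ of type III, put $\phi=\prod_\alpha c^\alpha_{\Gamma_p}\big(F_\alpha(1-N^{-1})\big)$. Then
\[\D_X^{\Gamma,\mathbf E}=\exp\Big(\nabla\Big[\frac{\phi-1}{e_{\Gamma_p}(N)}\Big]\Big)\D_X^\Gamma .\]
\end{enumerate}
\end{thm}

The second-order part of $\nabla$ changes the polarization, and the first-order part is a translation. The proof is in Section 7.

\section{True quantum cobordism theory}

\subsection{Bordism of derived orbifolds}

A stably complex \emph{derived orbifold} $(U,E,\sigma)$ consists of a possibly ineffective orbifold $U$, a vector bundle $E$, a section $\sigma$ with compact zero set, and a stable complex structure on $TU-E$. Let $\Omega_*(\B)$ be the group of these objects with an arbitrary map to an orbispace $\B$, modulo restriction, stabilization and bordism \cite{Pardon,AB}.

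The orbifold $\Map(B\Gamma,U)$ carries the invariant part of $E$ with its induced section, and hence a virtual class, the localized Euler class. Cap this class with $c(TU-E)$ and push it forward to $\Map(B\Gamma,\B)$. The result $\Phi_\Gamma$ is a bordism invariant. The following is a consequence of classical equivariant bordism theory.

\begin{prop}\label{detect}
An element of $\Omega_*(\B)\otimes\Q$ vanishes if and only if $\Phi_\Gamma$ vanishes on it for every finite group $\Gamma$.
\end{prop}

\begin{proof}
Bordism with representable maps to an orbi-CW-complex $Z$ is a homology theory $\Omega_*^{\rm rep}(Z)$. Moreover $\Omega_*(\B)=\Omega^{\rm rep}_*(R(\B))$, where representable maps to $R(\B)$ are, up to homotopy, arbitrary maps to $\B$ \cite[\S1.2]{Pardon}.

Set $s_{1,0}=0$, and let $A_\Gamma$ be the $\Q$-algebra generated by the $s_{\rho,k}$ with $k>0$ and the $e^{\pm s_{\rho,0}}$ with $\rho\ne1$. Using only representable maps from $B\Gamma$ in the construction of $\Phi_\Gamma$ gives a transformation of homology theories
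\[\Omega^{\rm rep}_*(Z)\otimes\Q\longrightarrow\bigoplus_{[\Gamma]}\big(H_*(\Map^{\rm rep}(B\Gamma,Z))\otimes A_\Gamma\big)^{\operatorname{Aut}\Gamma}.\]
Take $Z=BG$ with $G$ finite. The source is then the homotopical bordism ring $MU^G_*\otimes\Q$ \cite{tD,AB}, and the target is $\bigoplus_{(H\subset G)}A_H^{N_G(H)}$.

The geometric $H$-fixed points of $MU_G$ compute the bordism of manifolds with one virtual bundle for each nontrivial irreducible representation of $H$ \cite{tD,Sinha}. Rationally, Chern numbers identify this ring with $A_H$. Up to nonzero scalars, our map is therefore the sum of the geometric fixed point maps. That sum is an isomorphism onto the Weyl invariants for every rational $G$-spectrum \cite[Appendix A]{GM}. By induction on cells, the transformation is an isomorphism for every $Z$.

Finally take $Z=R(\B)$, and sort the maps from $B\Gamma$ by their kernels. Then $\Phi_\Gamma$ is the $\Gamma$-component above, plus terms linear in the components for proper quotients of $\Gamma$. Induction on $|\Gamma|$ finishes the proof.
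\end{proof}

\subsection{Cobordism-valued Gromov--Witten invariants}

The evaluation maps and cotangent lines define a map
\[\M=[X_{g,n,d}/S_n]\longrightarrow\B_n=[(X\times B\C^*)^n/S_n].\]
We model $B\C^*$ by the weighted projective space in which every positive weight occurs infinitely often. The next lemma adapts the usual comparison of algebraic and topological virtual classes; compare \cite{Siebert,Joyce}.

\begin{lem}\label{chart}
There is a derived orbifold over $\B_n$ for which every $\Phi_\Gamma$ is the pushforward of $c(T)\cap[\Map(B\Gamma,\M)]^{\vir}$.
\end{lem}

\begin{proof}
Embed $\M$ in a smooth separated Deligne--Mumford stack $U$ \cite{Kresch}, with ideal $I$ and normal cone $\mathcal C$. As in \cite{GP}, represent the obstruction theory by a map of bundles $\partial:E_0\to E_1$ and a chain map from its dual to $[I/I^2\to\Omega_U|_\M]$. Adding an acyclic complex, we may assume that $T_U|_\M$ is a subbundle of $E_0$. The virtual class is the intersection of the cone $(\mathcal C\times_\M E_0)/T_U\subset E_1$ with the zero section.

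Choose a continuous complement $E'$ to $T_U$ in $E_0$. After shrinking $U$, extend $E'$, $E_1$, $\partial|_{E'}$ and the map to $\B_n$ continuously over $U$. Patch local lifts of $E_1^*\to I/I^2$ by a partition of unity. This gives a section $\sigma$ of $E_1$, which is locally a combination of generators of $I$ with continuous coefficients. Consider the section $\sigma+\partial$ of $E_1$ on the total space of $E'$. The virtual tangent bundle of this chart restricts to $E_0-E_1=T$.

On the deformation to the normal cone, with parameter $\tau$, the section $\sigma/\tau+\partial$ extends continuously to $\tau=0$. There it is the above embedding of the cone $\mathcal C\times_\M E'$. After shrinking $U$, its zero set is $\M\times\mathbb A^1$. Otherwise, rescaling a sequence of other zeros would give a nonzero point of the cone that maps to zero. So the localized Euler classes at $\tau=1$ and $\tau=0$ agree, and the latter is the virtual class.

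Taking invariant parts, the same argument applies on each $\Map(B\Gamma,U)$. A small smooth approximation of the section changes none of these classes.
\end{proof}

By Proposition \ref{detect}, the class of this derived orbifold in $\Omega_*(\B_n)\otimes\Q$ is independent of all choices. We call it the \emph{true cobordism-valued Gromov--Witten invariant}. For an unobstructed moduli space it is the bordism class of the orbifold itself. The version with ordered marked points is its pullback along a finite cover of $\B_n$.

\begin{prop}\label{equiv}
The true invariants of $X$ and the potentials $\D^\Gamma_X$, for all finite $\Gamma$ acting trivially on $X$, determine each other.
\end{prop}

\begin{proof}
The stack $\Map(B\Gamma,\M)$ parametrizes $\Gamma$-maps of type $(g,n,d)$ with $C$ connected. The stack $\Map(B\Gamma,\B_n)$ parametrizes $\Gamma$-sets of size $n$ with an equivariant line bundle and an invariant map to $X$. Its cohomology is spanned by symmetrized products of inputs, one for each orbit. So the classes $\Phi_\Gamma$ are equivalent to the integral \eqref{def} over connected curves, which we call $\mathcal G^\Gamma$.

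A $\Gamma$-map with connected quotient is induced from any one of its connected components. Hence
\[\log\D_X^\Gamma=\sum_{H\subset\Gamma}[\Gamma:H]^{-1}\,\mathcal G^H,\]
where $\mathcal G^H$ is evaluated with the class $c_H$, the restricted inputs, and $\hbar$ and $Q$ raised to the power $[\Gamma:H]$. This system is triangular.
\end{proof}

If a finite group $G$ acts on $X$, one can also divide by $G$. The resulting equivariant invariants are encoded in the same way by the potentials $\D_X^\Gamma$ for all homomorphisms $\Gamma\to G$.

\section{Formula for \texorpdfstring{$\D_X^\Gamma$}{the potential}}

In the sector $(S,\chi)$, with $K=\ker\chi$, put
\begin{gather*}
\Delta=\sqrt{c_S(T_X-1)}\,\exp\sum_{\rho,k}s_{\rho,k}\Big[\sum_{l=0}^{m-1}\frac{\ch\big((\rho^*\otimes(T_X-1)\otimes q^l)^S\big)}{e^z-1}\Big]_k,\\
\mu=\hbar^{([\Gamma:K]-[\Gamma:S])/2}\sqrt{c_S(T_X-1)},\qquad v=e_S(q^{-1}).
\end{gather*}
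For $\mathbf f\in\mathcal H_+$, with component $\mathbf f_K$ in $H^*(IY_K)[[z]]$, define
\[\F_K(\mathbf f)=\log\big(\widehat\Delta\langle\D^H_{Y_K}\rangle\big)(\mu\,\mathbf f_K).\]
Here the Planck constant of $Y_K$ is $\hbar^{[\Gamma:K]}$, and $Q^\beta$ is replaced by $Q^d$ with $d=|K|^{-1}\sum_{\gamma\in\Gamma}\gamma\beta$.

\begin{thm}\label{main}
For every finite group $\Gamma$ acting on a smooth projective variety $X$,
\[\D_X^\Gamma(t)=e^{\nabla[\theta_0]}\exp\sum_{(K)}\big[\F_K(t+v)\big]_{>0}.\]
The terms discarded by the bracket have degree at most one in $t$.
\end{thm}

Thus, after rescaling, $\D^\Gamma_X$ is obtained from $\bigotimes_{(K)}\langle\D^H_{Y_K}\rangle$ by operators of three kinds:
\begin{itemize}
\item the quantized multiplication by $\Delta$;
\item quantized translations, namely the dilaton shift $e_S(q^{-1})$, the removal of the unstable terms, and the shift $u_{\theta_0}$;
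\item the change of polarization determined by $1/e_S(q_+^{-1}q_-^{-1})$.
\end{itemize}

\begin{cor}\label{determined}
The true rational cobordism-valued invariants of $X$ are determined by the ring $H^*(X)$, the Chern classes of $X$, and $\D_X^H$. Conversely, they determine $\D^H_X$.
\end{cor}

\begin{proof}
For the trivial action, $Y_K=X\times BW_K$. Jarvis and Kimura \cite{JK} show that
\[\D^H_{X\times BW}(t;\hbar)=\prod_{\lambda\in\operatorname{Irr}W}\D_X^H\Big(\sum_{w\in W}\frac{\tr\lambda(w)}{\dim\lambda}\,t_w;\ \frac{|W|^2}{(\dim\lambda)^2}\,\hbar\Big).\]
Now apply Theorem \ref{main} and Proposition \ref{equiv}. For the converse, take $\Gamma=1$ and $s=0$.
\end{proof}

The same therefore holds for the image of the true invariant under any homomorphism to a rational vector space, such as the rationalized maps of \cite{BX,AB}.

To prove Theorem \ref{main}, it suffices by Theorem \ref{III}(a) to compute $\D^{\log}$. We first compute its admissible part $\D^{\rm adm}$.

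\subsection{Admissible maps}

At a balanced unreversed node, $\ker\chi_+=\ker\chi_-$. These kernels are the generic stabilizers of the two branches, so the generic stabilizer is constant on each connected component of an admissible curve.

Suppose that $C/\Gamma$ is connected. The generic stabilizers then form one conjugacy class $(K)$. If $C_K$ is the union of the components with generic stabilizer $K$, then $C=\Gamma\times_{N_\Gamma(K)}C_K$. The curve $C_K$ is an admissible $W_K$-cover with an equivariant map to $X^K$. Such data are equivalent to a twisted stable map $[C_K/W_K]\to Y_K$ with unordered marked points \cite{ACV}. The obstruction theories agree, because
\[H^\bullet(C,f^*T_X)^\Gamma=H^\bullet(C_K,f^*T_{X^K})^{W_K}.\]
If $C/\Gamma$ has genus $\bar g$, the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
g-1=[\Gamma:K](\bar g-1)+\tfrac12\sum_{o\in P/\Gamma}\big([\Gamma:K]-[\Gamma:S_o]\big).
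\end{equation}
This accounts for the powers of $\hbar$ in $\F_K$.

Now write $T^{\log}=R\pi_*f^*(T_X-1)+R\pi_*(1-\omega_{\log}^{-1})$. The first summand gives the twisting of type I with $E_\rho=(\rho^*\otimes(T_X-1))^K$. For these bundles, Theorem \ref{I} has $\mathbf c=c_S(T_X-1)$ and the operator $\Delta$ above.

The multiplicity of $\rho$ in the second summand is the pushforward of $(\rho^*)^K\otimes(1-\omega_{\log}^{-1})$ from the twisted curve. The bundle $(\rho^*)^K$ is flat. By the residue, $\omega_{\log}$ is trivial on the marked gerbes, and on the nodal gerbes once a branch is chosen. So these loci contribute nothing to the Grothendieck--Riemann--Roch formula \cite[Appendix A]{Tseng}. With $\psi=c_1(\omega_{\log})$, the Chern character is
\[\dim(\rho^K)\,\pi_*\Big((1-e^{-\psi})\frac{\psi}{e^\psi-1}\Big)=\dim(\rho^K)\sum_{k\geq0}\frac{(-1)^k\kappa_k}{k!}.\]
This is the twisting of type II with $e^{a(z)}=c_K(q^{-1})$. Its dilaton shift is $-z/c_K(q^{-1})=e_K(q^{-1})$.

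Write $v=v'+v''$, where $v'$ is the part in the sectors with $\chi=1$. We have shown that
\begin{equation}\label{adm}
\D^{\rm adm}(t)\doteq\exp\sum_{(K)}\F_K(t+v').
\end{equation}

\subsection{Forgetting the ramification points}

Let $\mathcal R$ be the stack of admissible maps $(\tilde C,P\sqcup R,f)$, where $R$ is a chosen invariant set of ramification points and every connected component of $(\tilde C,P,f)$ has positive height. Let $\ft$ forget $R$ and stabilize.

\begin{lem}\label{forget}
The map $\ft$ takes values in $\M^{\bal}$. It preserves $g$, $d$ and the classes $t(o)$ for $o\subset P$. Moreover,
\[\ft^*T^{\log}=T^{\log}-\bigoplus_{p\in R}L_p^{-1},\qquad\ft_*[\mathcal R]^{\vir}=[\M^{\bal}]^{\vir}.\]
\end{lem}

\begin{proof}
Let $D$ be an irreducible component that becomes unstable when $R$ is forgotten. By positivity of the height, $D$ is a smooth rational curve of degree zero with one or two special points outside $R$.

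Suppose the stabilizer of $D$ fixes these points. Then it acts on $D$ through a cyclic group. If that group is trivial, $D$ contains no point of $R$. Otherwise, all special points are among its two fixed points. In either case $D$ was already unstable, a contradiction. So there are two such points, and they are exchanged. By positivity they are not both in $P$, so both are nodes.

Thus the stabilization $\nu:\tilde C\to C$ only contracts chains of rational curves to nodes. It is an isomorphism near $P$, and it satisfies $R\nu_*\cO=\cO$ and $\nu^*\omega_C(P)=\omega_{\tilde C}(P)$. The formula for $T^{\log}$ now follows from the sequence
\[0\to\omega_{\tilde C}(P+R)^{-1}\to\omega_{\tilde C}(P)^{-1}\to\bigoplus_{p\in R}L_p^{-1}\to0 .\]

Let $\mathfrak R$ be the corresponding stack of weighted curves. Smooth curves are dense in it, so it maps to the balanced locus $\mathfrak M^{\bal}$. Forgetting a given number of points of a weighted stable curve is proper and of Deligne--Mumford type \cite{Costello}. The same holds for the induced map of $\Gamma$-fixed stacks, and $\mathfrak R$ is open and closed in its source by Section 2.1. Over smooth curves, $\mathfrak R\to\mathfrak M^{\bal}$ is an isomorphism: the inverse marks all ramification points outside $P$. Hence this map is proper and birational.

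A map of degree zero on the contracted chains factors uniquely through $C$. Therefore $\mathcal R=\mathfrak R\times_{\mathfrak M^{\bal}}\M^{\bal}$, and the relative obstruction theory pulls back, since $R\nu_*\cO=\cO$. Costello's pushforward formula, as corrected in \cite[Theorem 1.1]{HW}, says that virtual classes push forward under such a proper birational base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $t$ by $t+v''$ in $\log\D^{\rm adm}$. The substitution is finite in each coefficient, since by \eqref{RH} every ramified orbit raises the power of $\hbar$. It sums over all choices of an invariant set $R$ of ramification points, with the factor
\[\prod_{o\in R/\Gamma}c_{S_o}(q^{-1})^{-1}=c\Big(-\bigoplus_{p\in R}L_p^{-1}\Big).\]
The resulting monomial has the height of $(\tilde C,P,f)$. All connected components have equal heights, because $\tilde C/\Gamma$ is connected. So $[\,\cdot\,]_{>0}$ keeps exactly the contributions of $\mathcal R$. It also removes the constant left undetermined in \eqref{adm}. Lemma \ref{forget} gives
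\[\log\D^{\log}(t)=\sum_{(K)}[\F_K(t+v)]_{>0},\]
and Theorem \ref{III}(a) gives the formula.

In a discarded term, each connected component has degree zero and at most two points of $P$. If $P$ had two orbits, each component would have genus zero and two points of $P$, both fixed by its stabilizer. A smooth such component is unstable, as in the proof of Lemma \ref{forget}. Since smooth curves are dense, no such term exists.
\end{proof}

\section{Specialization and examples}

For $\Gamma=1$, Theorem \ref{main} is the formula of Coates and Givental \cite{Coates,CG}.

\subsection{\texorpdfstring{$K$}{K}-theory and multiplicative cobordism}

Let $\Gamma=\langle h\rangle$ be cyclic and act trivially on $X$. Fix a bound on the height. If $|\Gamma|$ is sufficiently divisible, then within this bound $\M^\Gamma$ is the inertia stack of the stack of stable maps. Take
\[c(E)=\td(E^\Gamma)\big/\ch\tr_h\lambda_{-1}\big((E-E^\Gamma)^*\big).\]
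In a sector with $S=\langle h^r\rangle$ of index $r$, put $\mathsf q=\chi(h^r)e^{rz/m}$. Represent a $K$-theoretic input $\mathsf t_r=\sum a_k\mathsf q^k$ by $t_{S,\chi}=\sum\ch(\Psi^ra_k)\mathsf q^k$. The virtual Kawasaki formula \cite{ToKaw} then identifies $\D_X^\Gamma$ with the permutation-equivariant $K$-theoretic potential $\D_X$ of \cite{GIX}. Here Adams operations act trivially on scalar parameters.

Let $\mathbf E=\exp\sum_{k\ne0}\Psi^k(j_*F_k)/k$, where the $F_k$ are multiples of formal parameters. Put
\[G_r=\frac{\exp\big(\sum_{k\neq0}\Psi^k(F_{rk}(1-L_+L_-))/k\big)-1}{1-L_+L_-}.\]
This is a virtual character of $\C^*\wr S_2$ with coefficients in $K^0(X)$. Let $G_r(\mathsf q_+,\mathsf q_-)$ be its value on the diagonal torus. Let $G_r^{\rm rev}(\mathsf q)$ be its value at an element that exchanges the two lines and has square $\mathsf q$.

\begin{cor}\label{K}
The twisted $K$-theoretic potential is
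\[\D_X^{\mathbf E}=\exp\Big(\sum_{r\ge1}\hbar^r\big(\tfrac r2\partial^2_{V_r}+\partial_{u_r}\big)\Big)\D_X .\]
Here $V_r=\delta_*G_r(\mathsf q_+,\mathsf q_-)$ is inserted into $\mathsf t_r$, and
\[u_r=(\Psi^2)^{-1}\big(\lambda_1(T_X^*)\,G_r^{\rm rev}(\mathsf q)\big)\]
is inserted into $\mathsf t_{2r}$. The operation $(\Psi^2)^{-1}$ acts only on the coefficients in topological $K^0(X)\otimes\Q$.
\end{cor}

\begin{proof}
Apply Theorem \ref{III}(b) to $\ch\tr_h\mathbf E$. On a bundle induced from $\langle h^r\rangle$, the trace of $h^k$ vanishes unless $r\mid k$, and in that case it is $r$ times the original trace. So at a node with stabilizer $\langle h^r\rangle$, the class $e_{\Gamma_p}(N)$ is $1-\mathsf q_+\mathsf q_-$ or $1-\mathsf q$. Likewise $(\phi-1)/e_{\Gamma_p}(N)$ is $G_r$ or $G_r^{\rm rev}$, with $\ch\Psi^r$ applied to its coefficients. Furthermore,
\[\delta_*\frac1{c_S(T_X)}=\ch\Psi^r(\delta_*\cO_X),\qquad\frac1{c_{\tilde S}(T_X\otimes\epsilon)}=\ch\Psi^r\lambda_1(T_X^*).\]
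Finally, $|S|^{-1}\sum_\gamma$ contributes the factor $r$.
\end{proof}

The term $\partial_{u_r}$, absent from \cite[Theorem 3.3]{HK}, cannot be dropped. Let $X$ be a point and $F_1=\varepsilon$, with the other $F_k$ zero. The coefficient of $\varepsilon$ contains the correlator
\[\chi(\overline M_{1,1};L^n\otimes j_*\cO)=\tfrac12+\tfrac12(-1)^n.\]
The three-point genus zero part of $\D_X$ is
\[\hbar^{-1}\big(\tfrac16\mathsf t_1(1)^3+\tfrac12\mathsf t_1(-1)\mathsf t_2(1)+\tfrac13\mathsf t_3(1)\big).\]
The second-order operator alone produces $\frac12$, which is not an integer. The first-order operator supplies $\frac12(-1)^n$.

Multiplying $c$ by $\ch\tr_h\operatorname{Td}_K$, where $\operatorname{Td}_K$ is the multiplicative Todd class of \cite{HK}, gives the multiplicative theory in permutation-equivariant form. Theorem \ref{main} computes it. Alternatively, Theorem \ref{III}(b) removes the factor $\operatorname{Td}_K(j_*N)$ and leaves the twistings computed in \cite{GXI}. This is the route of \cite[Theorem 5.1]{HK}, with the first-order term restored.

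The true invariants have components which no cyclic group detects. For example, the Bolza curve is an isolated fixed point of $GL_2(\mathbb F_3)$ in $\overline M_2$. So the component of $[\overline M_2]$ for this group, in the proof of Proposition \ref{detect}, is positive at $s=0$.

\subsection{The \texorpdfstring{$\chi_{-y}$}{chi-y}-genus at \texorpdfstring{$y=1$}{y=1}}

Keep $\Gamma$ cyclic, and take constant inputs $t_{S,\chi}=p_{[\Gamma:S]}$. Rescaling the Chern roots by $1-y$ in Kawasaki's formula shows that the value at $y=1$ is given by taking $c(E)$ to be the total Chern class of $E^\Gamma$. This class is invertible, so Theorem \ref{main} applies. We have $\theta_0=1$. The dilaton shift is $-z/(1-z)$ for $\chi=1$, and $1$ otherwise. When $X$ is a point,
\[\nabla[\theta_0]=\sum_r\hbar^r\big(\tfrac r2\partial_{p_r}^2+\partial_{p_{2r}}\big),\]
which is the Laplacian of \cite{GK}.

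\subsection{The elliptic involution}

Let $X$ be a point and $\Gamma=\Z/2$. Set $s_{1,1}=a$ and $s_{\mathrm{sgn},1}=b$, with the other variables zero. The copy of $\overline M_{1,1}$ on which $\Gamma$ acts by the elliptic involution contributes $a\int c_1(T)=5a/12$.

In Theorem \ref{main}, the vertex is a double cover with four ramification points, three of them in $R$. It has weight $\frac1{2\cdot3!}$ over $\overline M_{0,4}$. The twistings of types I and II and the shift $v''$ have degrees $-b/2$, $-a-b$ and $3b/2$. The reversed node adds $a/2$. The total is $-a/12+a/2=5a/12$, as required.

\section{Proof of Theorem \ref{III}}

Let $\mathbf E$ be of type III, with node weight $\phi$. Put $\bar\phi=(\phi-1)/x$ at balanced nodes, where the division is exact, and $\bar\phi=\phi$ at unbalanced nodes. We will prove that
\begin{equation}\label{master}
\int_{[\M^\Gamma]^{\vir}}\hbar^{g-1}Q^d\,c(T^{\log})\,\mathbf E\prod_ot(o)=\exp\big(\nabla[c_{\Gamma_p}(1)\bar\phi]\big)\D^{\log}.
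\end{equation}
This implies the theorem. The twisting $c(j_*N)$ has node weight $\phi_0=c_{\Gamma_p}(N-1)$, and $c_{\Gamma_p}(1)\bar\phi_0=\theta_0$. With \eqref{T}, this gives (a). For (b), apply \eqref{master} to $c(j_*N)\mathbf E$ and use
\[c_{\Gamma_p}(1)\big(\overline{\phi_0\phi}-\bar\phi_0\big)=(\phi-1)/e_{\Gamma_p}(N).\]

\subsection{Expansion over sets of nodes}

Let $\cZ_k$ parametrize $\Gamma$-maps with an invariant set $A$ of nodes, consisting of all unbalanced nodes and $k$ balanced orbits. Let $j_k:\cZ_k\to\M^\Gamma$ forget $A$. By Section 2.1, $j_k$ is pulled back from a finite unramified map of smooth stacks of curves. The normal bundle of that map is the sum of the lines $N$ of the $k$ orbits. Hence $[\cZ_k]^{\vir}=j_k^![\M^\Gamma]^{\vir}$.

\begin{lem}\label{expand}
$\displaystyle\mathbf E\cap[\M^\Gamma]^{\vir}=\sum_{k\ge0}j_{k*}\Big(\prod_{o\in A/\Gamma}\bar\phi(o)\cap[\cZ_k]^{\vir}\Big)$.
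\end{lem}

\begin{proof}
The smoothing parameter of an unbalanced node vanishes identically on $\mathfrak M^\Gamma$, and that of a balanced node restricts to a coordinate. The Koszul resolution therefore gives
\[(j_*F)|_{\M^\Gamma}=\sum_{o\ \rm unbalanced}\Ind_{\Gamma_p}^\Gamma\big(F(1-N^{-1})\big)+j_{1*}\Ind_{\Gamma_p}^\Gamma F .\]
The first sum contributes the factor $\prod_{o\ \rm unbalanced}\phi(o)$ to $\mathbf E$.

For the second term, Grothendieck--Riemann--Roch reads $\ch(j_{1*}E)=j_{1*}\big(\ch(E)(1-e^{-x})/x\big)$. Apply it to each isotypic part. With $\lambda=\log\phi$, which is divisible by $x$, the contribution is $e^J$, where
\[J(\alpha)=j_{1*}\big((\lambda/x)\cap j_1^!\alpha\big).\]
The fibre product $\cZ_1\times_{\M^\Gamma}\cZ_k$ has two disjoint parts. In the first, the new orbit is one of the $k$ chosen ones, and the excess bundle is $N$. The second is the $(k+1)$-fold cover of $\cZ_{k+1}$ that distinguishes one chosen orbit. Now
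\[\frac{d}{d\tau}\frac{e^{\tau\lambda}-1}{x}=\lambda\,\frac{e^{\tau\lambda}-1}{x}+\frac\lambda x .\]
The two terms match the two parts, so the class
\[\alpha(\tau)=\sum_kj_{k*}\Big(\prod_{i=1}^k\frac{e^{\tau\lambda_i}-1}{x_i}\cap[\cZ_k]^{\vir}\Big)\]
satisfies $\alpha'=J\alpha$. Since $\alpha(0)=[\M^\Gamma]^{\vir}$, setting $\tau=1$ proves the lemma.
\end{proof}

\subsection{Vertex contributions}

Normalize the nodes in $A$. The result is a balanced $\Gamma$-map $(C',P\sqcup P',f')$, with an equivariant involution of $P'$ that has no fixed points and has quotient $A$. For weighted curves, gluing inverts this construction. For maps, we must also require that $f'|_{P'}$ lie in the smooth closed subvariety
\[\Map_\Gamma(A,X)\subset\Map_\Gamma(P',X).\]
Its normal bundle is $\bigoplus_{o\in A/\Gamma}(T_X\otimes\epsilon)^{\Gamma_p}$.

For an equivariant bundle $E$ on $C$, the partial normalization $\nu$ gives an exact sequence
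\[0\to E\to\nu_*\nu^*E\to\bigoplus_{o\in A/\Gamma}\Ind_{\Gamma_p}^\Gamma(E_p\otimes\epsilon)\to0 .\]
Take $E=f^*T_X$, push forward, and take invariants. The resulting triangle makes the two relative obstruction theories compatible with the embedding above. As in the proof of the splitting axiom \cite{Behrend}, $[\cZ_k]^{\vir}$ is therefore the Gysin pullback, along this embedding, of the virtual class of the balanced maps.

The residue identifies $\omega_{\log}|_p$ with $\epsilon$, and $\nu^*\omega_{\log}=\omega_{C'}(P+P')$. The same sequence thus gives
\[c(T^{\log}_C)=c(T^{\log}_{C'})\prod_{o\in A/\Gamma}\frac{c_{\Gamma_p}(1)}{c_{\Gamma_p}(T_X\otimes\epsilon)} .\]
Gluing an orbit of nodes raises $g$ by $[\Gamma:\Gamma_p]$.

Put $\theta=c_{\Gamma_p}(1)\bar\phi$. By Lemma \ref{expand}, the left side of \eqref{master} is the integral defining $\D^{\log}$, summed over the choices of $P'$ and its involution. The orbits in $P$ carry the input $t$. Each orbit in $A$ carries the pushforward of
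\begin{equation}\label{edge}
\hbar^{[\Gamma:\Gamma_p]}\,\theta/c_{\Gamma_p}(T_X\otimes\epsilon)
\end{equation}
along the corresponding factor of the embedding.

\subsection{Edge contributions}

The involution either exchanges two orbits of $P'$ or preserves one.

Suppose it exchanges $o$ and $o'$, and choose $p\in o$ with stabilizer $S$. An equivariant bijection $o\to o'$ is a choice of a point of $o'$ with stabilizer $S$. The node is unreversed, and the embedding is $\delta$. In the definition of $V_\theta$, the sum over $\gamma$ meets each such point $|S|$ times. So the sum of the contributions \eqref{edge} over all bijections is the value of $V_\theta$ on $(o,o')$.

Suppose it preserves $o\cong\Gamma/S$. An equivariant involution of $o$ without fixed points is an element of order two in $N_\Gamma(S)/S$. Equivalently, it is a subgroup $\tilde S$ containing $S$ with index two. The node is reversed, with stabilizer $\tilde S$, and the embedding is $\iota$. So the sum of the contributions \eqref{edge} over all such involutions is $u_\theta(o)$.

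Finally, by Wick's formula, applying $\exp(\frac12\partial^2_{V_\theta}+\partial_{u_\theta})$ to $\prod_ot(o)$ sums over all disjoint collections of unordered pairs of orbits and of single orbits. It inserts $V_\theta$ at the pairs and $u_\theta$ at the single orbits. This is the sum found above, which proves \eqref{master}. \qed

\end{document}
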